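\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dummy}[theorem]{}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}
\title{Adams operations as integral upper triangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We split $bo\wedge bo$, $bu\wedge bo$ and $bu\wedge bu$, without localising or completing, in such a way that every stable operation of degree zero on the right-hand factor becomes an explicit upper triangular matrix. Over each localisation or $p$-adic completion on which $\psi^q$ exists, we determine the least number of superdiagonals needed to write $1\wedge\psi^q$, for $q$ of infinite order. In particular, we find the exact range of validity of the bidiagonal form which Barker and Snaith obtained for $1\wedge\psi^3$ on the $2$-completion of $bu\wedge bo$.
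\end{abstract}

\section{Introduction}

Write $bu$ and $bo$ for the connective complex and real K-theory spectra, neither localised nor completed. For a commutative ring $R$, let $\tilde U_\infty R$ be the ring of upper triangular matrices $(X_{l,k})_{l,k\geq0}$ over $R$, and let $U_\infty R$ be its group of units. After completing at $2$, Snaith \cite{SnTri} identified $U_\infty\Z_2$ with the group of left-$bu$-module automorphisms of $bu\wedge bo$ acting trivially on mod $2$ homology. Barker and Snaith \cite{BS} showed that the matrix of $1\wedge\psi^3$ is conjugate to $B(9)$, where
\[
B(y)=\begin{pmatrix}
1&1&0&0&\ldots\\
0&y&1&0&\ldots\\
0&0&y^2&1&\ldots\\
\vdots&\vdots&\vdots&\vdots&\ddots
\end{pmatrix}.
\]
Stanley and Whitehouse \cite{SW} proved the analogous results for the $p$-complete Adams summand, with $\psi^3$ replaced by $\psi^q$ for a topological generator $q$ of $\Z_p^\times$. These theorems concern a generating operation, after completion at one prime, with a complex theory on the left. We remove these restrictions and determine how much of the bidiagonal form survives.

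Throughout, $(E,F)$ is one of $(bo,bo)$, $(bu,bo)$, $(bu,bu)$. Put $d=4$ if $F=bo$ and $d=2$ if $F=bu$. The \emph{coefficient ring} $R$ is either a proper subring of $\Q$, such as $\Z$, or a ring $\Z_p$ of $p$-adic integers. The \emph{primes of $R$} are the prime numbers not invertible in $R$, and $X_R$ is the corresponding localisation or completion of a spectrum $X$. An \emph{operation} is a homotopy class $\theta:F_R\to F_R$. It acts on $\pi_{dk}F_R\cong R$ by a scalar $\theta_k$. For the Adams operation $\psi^q$, with $q\in R^\times$, this scalar is $q^{dk/2}$.

Let $G_p=\{a^{d/2}:a\in\Z_p^\times\}$ and
\[
P_R=\{f\in(R\otimes\Q)[w]: f(G_p)\subset\Z_p\text{ for every prime $p$ of $R$}\}.
\]
An $R$-basis $f_0,f_1,\ldots$ of $P_R$ is \emph{regular} if $\deg f_k=k$. Such bases exist (Lemma \ref{bases}), and any two differ by an element of $U_\infty R$. Given one, let $M(\theta)$ be the matrix in that basis of the linear map $w^k\mapsto\theta_kw^k$.

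Our main results are the following two theorems, proved in \S3 and \S4.

\begin{theorem}\label{A}
There are finite spectra $Y_k\simeq_\Q S^{dk}$ and $E$-module maps $\iota_k:E\wedge Y_k\to E\wedge Y_{k-1}$ with the following property. Write $\iota_{k,l}=\iota_{l+1}\cdots\iota_k$ and $\iota_{k,k}=1$. For every $R$, including $R=\Z$, and every regular basis of $P_R$, there is an equivalence of left $E$-modules
\[
L:\bigvee_{k\geq0}(E\wedge Y_k)_R\longrightarrow(E\wedge F)_R
\]
such that
\[
\lambda:\tilde U_\infty R\longrightarrow{\rm End}_E\big((E\wedge F)_R\big),\qquad
\lambda(X)=L\Big(\sum_{l\leq k}X_{l,k}\iota_{k,l}\Big)L^{-1},
\]
is a split injective ring homomorphism, and $1\wedge\theta=\lambda(M(\theta))$ for every operation $\theta$.
\end{theorem}

The \emph{width} of $X\in\tilde U_\infty R$ is the least $b\leq\infty$ such that $X_{l,k}=0$ whenever $k-l>b$.

\begin{theorem}\label{B}
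Let $q\in R^\times$ have infinite order and put $y=q^{d/2}$. Let $h_p$ be the index in $G_p$ of the closed subgroup generated by $y$, and let $h$ be the supremum of $h_p$ over the primes of $R$.

(i) The least width of a matrix conjugate to $M(\psi^q)$ in $U_\infty R$ is exactly $h$.

(ii) $M(\psi^q)$ is conjugate to $B(y)$ if and only if $h=1$. In that case $L$ may be chosen so that $1\wedge\psi^q=\lambda(B(y))$.

(iii) If $R=\Z[1/N]$ then $h=\infty$.
\end{theorem}

The theorem of Barker and Snaith is the case $(E,F)=(bu,bo)$, $R=\Z_2$, $q=3$ (see Theorem \ref{aut}). Theorem \ref{B} shows that their matrix already describes $1\wedge\psi^3$ on $bo\wedge bo$. It does so simultaneously at all the primes for which $9$ topologically generates $(\Z_p^\times)^2$, and at no others. Among primes $p\neq3$ below $40$ the exceptions are $11$, $13$ and $37$, where the least widths are $11$, $2$ and $2$. Over $\Z[1/3]$ no finite width is possible. On the $2$-localisation of $bu\wedge bu$ the least width is $2$.

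The calculations in \cite{BS,SW} take place in connective homotopy groups modulo torsion. We work instead in periodic K-homology, where the Gaussian bases of Clarke, Crossley and Whitehouse \cite{ccw} can be used directly. The observation that $\psi^3$ acts on such a basis by $B(9)$ is credited to Clarke in \cite{BS}. At the prime $2$, the homotopy groups of the summands of $bo\wedge bo$ are compared with this basis in \cite[\S3]{BOSS}. Our topological inputs are the Mahowald--Kane splittings and a spectral sequence argument going back to Adams \cite{A}. We show that at each prime the splitting can be adjusted to realise any regular basis, and this allows the primes to be glued. The hardest step is the upper bound in Theorem \ref{B}(i) when $R$ has infinitely many primes, for then one basis must satisfy conditions at all of them.

In \S5 we give closed formulae for the matrices of all operations when $h=1$, extend Snaith's isomorphism, and compute the centraliser of $M(\psi^q)$.

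\section{K-homology and homotopy of $E\wedge F$}

\begin{dummy}\label{poly}
Let $K$ be periodic complex K-theory, let $u,v\in\pi_2(K\wedge bu)$ be the left and right Bott classes, and put $w=(v/u)^{d/2}$. The group $K_0(bu)$ is the ring of rational polynomials in $v/u$ which map $\Z_p^\times$ into $\Z_p$ for all $p$ (\cite{AHS}, \cite{ccw}; see also \cite[\S3.2]{BOSS}). Wood's equivalence $bu\simeq bo\wedge C\eta$ makes $K_0(bo)$ a direct summand of $K_0(bu)$, with rationalisation $\Q[v^2/u^2]$. So in both cases $K_0(F)=P_\Z$, and hence $K_0(F_R)=P_\Z\otimes R=P_R$. An operation $\theta$ acts on this group by $w^k\mapsto\theta_kw^k$.

Write $P_R^n$ for the polynomials in $P_R$ of degree less than $n$. For $x$ of infinite order put
\[
c_k(w)=\prod_{i=0}^{k-1}\frac{w-x^i}{x^k-x^i},
\]
with $c_k=0$ for $k<0$. Then $c_k(x^n)$ is the Gaussian polynomial $\gauss nk_x$, and Pascal's rule gives
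\begin{equation}\label{pascal}
c_k(xw)=x^kc_k(w)+c_{k-1}(w).
\end{equation}
The next lemma uses the interpolation method of \cite{ccw} and \cite{Bh}.
\end{dummy}

\begin{lemma}\label{bases}
(i) $P_R$ has a regular basis.

(ii) If $x\in R$ topologically generates $G_p$ for every prime $p$ of $R$, then the $c_k$ form a regular basis of $P_R$.

(iii) Let $y\in G_p$ generate a closed subgroup of finite index $e$. There are points $a_j\in G_p$ with $ya_j=a_{j+e}$, and a regular basis $(f_k)$ of $P_{\Z_p}$, such that $f_k(a_j)=0$ for $j<k$ and $f_k(a_k)=1$.
\end{lemma}

\begin{proof}
(i) Lagrange interpolation at $n$ points of $G_p$ bounds the power of $p$ in the denominators of $P_\Z^n$. For $p>2n$ the points can be taken distinct mod $p$, and then $p$ does not occur. So $P_\Z^n$ is finitely generated and $P_\Z^{n+1}/P_\Z^n\cong\Z$.

(ii) The powers of $x$ are dense in $G_p$, so $c_k\in P_R$. Each $f\in P_R$ has $f(x^n)\in R$, and the matrix $(c_k(x^n))$ is unitriangular. Hence the coefficients of $f$ with respect to the $c_k$ lie in $R$.

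(iii) If $G_p$ is procyclic then $y=x^e$ for some topological generator $x$, and we take $a_j=x^j$ and $f_k=c_k$. Otherwise $G_p=\Z_2^\times$ and $y=\epsilon x^{e/2}$, where $\epsilon=\pm1$ and $x$ topologically generates $1+4\Z_2$. Forming $c_m$ with $x^2$ in place of $x$, take
\[
a_{2m}=-a_{2m+1}=\epsilon^{\lfloor2m/e\rfloor}x^m,\qquad
f_{2m}=c_m(w^2),\qquad f_{2m+1}=\frac{a_{2m}-w}{2a_{2m}}f_{2m}.
\]
These polynomials form a basis by the argument for (ii).
\end{proof}

\begin{dummy}\label{BG}
\textbf{The splittings at one prime.}
Let $D=bo_{(2)}$ and $\rho=\rho_p=4$ if $p=2$. If $p$ is odd, let $D$ be the $p$-local Adams summand $\ell$ and let $\rho=\rho_p=2p-2$. We use the following theorem of Mahowald \cite{Mah} and Kane \cite{Kane}, as completed in \cite{CDGM}; see also \cite[\S2]{SW} and \cite[\S\S2--3]{BOSS}. There are finite integral Brown--Gitler spectra $W_p(m)$, $m\geq0$, with these properties.
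\begin{itemize}
\item[(a)] $W_p(0)=S^0$, and there is a map $S^0\to W_p(m)$ whose cofibre has finite $p$-primary homology.
\item[(b)] The $Q_0$- and $Q_1$-homologies of $H^*(W_p(m);\F_p)$ are one-dimensional, the first lying in degree $0$.
\item[(c)] There is an equivalence of left $D$-modules $\bigvee_mD\wedge\Sigma^{\rho m}W_p(m)\to D\wedge D$.
\end{itemize}
It is enough to know the $p$-complete form of this theorem. Indeed, the cofibre $C$ of the bottom cell of a $p$-complete integral Brown--Gitler spectrum is a finite $p$-torsion spectrum. Its map to the completed $S^1$ therefore lifts to $S^1$, and we take $W_p(m)$ to be the fibre of $C\to S^1$. Each map from $\Sigma^{\rho m}W_p(m)$ to the completion of $D\wedge D$ is congruent mod $p$ to a map into $D\wedge D$. The resulting map in (c) is a mod $p$ homology isomorphism of connective $p$-local spectra of finite type, hence an equivalence.

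Define
\[
Y_k=\Sigma^{dk}\bigwedge_pW_p\big(\lfloor dk/\rho_p\rfloor\big).
\]
Almost all the factors are $S^0$, and localisation at $p$ turns every factor but the $p$-th into a sphere.

Fix $p$, localise at $p$ and put $r=\rho/d$. There is an $E$-module equivalence $E\wedge F\simeq\bigvee_{0\leq i<r}\Sigma^{di}E\wedge D$. For odd $p$ we take the one induced by the Adams splitting of $F$. For $p=2$ it is trivial if $F=bo$, and it comes from Wood's equivalence if $E=F=bu$. Extending scalars in (c) along $D\to E_{(p)}$, we obtain a $p$-local equivalence
\[
L_p:\bigvee_kE\wedge Y_k\longrightarrow E\wedge F,
\]
in which $E\wedge Y_{rm+i}$ is the $m$-th summand of $\Sigma^{di}E\wedge D$.
\end{dummy}

\begin{dummy}\label{Keffect}
An $E$-module map $\alpha:E\wedge X\to E\wedge X'$ is the same thing as a map $X\to E\wedge X'$. By extension of scalars it induces $\alpha_K:K_0(X)\to K_0(X')$, compatibly with composition. Since $Y_k$ is finite and rationally $S^{dk}$, we have
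\[
[Y_k,E\wedge X']\otimes\Q=\pi_{dk}(E\wedge X')\otimes\Q\subset K_{dk}(X')\otimes\Q .
\]
So when $X=Y_k$, the homomorphism $\alpha_K$ determines $\alpha$ up to torsion. If moreover $X'=F_R$, the image of $\alpha_K$ consists of polynomials of degree at most $k$.

The group $K_0(Y_k)$ is finitely generated of rank one. It is torsion-free, since $L_p$ embeds it in $P_\Z$ locally at each $p$. Fix a generator $z_k$. By the preceding paragraph, the elements $b_k=(L_p)_K(z_k)$ form a regular basis of $P_{\Z_{(p)}}$.
\end{dummy}

\begin{lemma}\label{detect}
Let $R=\Z_{(p)}$ or $\Z_p$. An element $\alpha\in[Y_k,E\wedge Y_l]\otimes R$ is zero if $\alpha_K=0$ and $\alpha$ is zero in mod $p$ homology.
\end{lemma}

\begin{proof}
By duality $\alpha$ is a torsion element of positive Adams filtration in $\pi_n(E\wedge Z)\otimes R$. Here $n=d(k-l)$, and $Z$ is the smash product of one $W_p(m)$ with the dual of another. For odd $p$ we may replace $E$ by $\ell$, allowing $n$ to be any even integer. The Adams spectral sequence has $E_2={\rm Ext}_\Gamma(H^*Z,\F_p)$, where either $\Gamma=E[Q_0,Q_1]$ and $n$ is even, or $\Gamma=A(1)$ and $4\mid n$.

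The module $H^*Z$ also satisfies \ref{BG}(b). By the classification of invertible modules (\cite[III, Theorem 16.3]{A}, \cite[\S3]{AP}) it is stably isomorphic to $\Sigma^{-b}I^b\otimes N$ for some $b\in\Z$. Here $I$ is the augmentation ideal, and $N$ is either $\F_p$ or, for $\Gamma=A(1)$, the self-dual joker $\Sigma^{-2}A(1)/A(1)Sq^3$. Thus, in terms of Tate cohomology,
\[
E_2^{i,j}\cong\widehat{\rm Ext}{}_\Gamma^{\,i+b,j+b}(N,\F_p)\qquad(i>0).
\]
In non-negative cohomological degrees the Tate groups of $N$ are its ordinary Ext groups. These form the familiar Adams charts of $\ell$, $bu$, $bo$ and $\Sigma^{-4}bo\langle2\rangle$. In them, the class $h_0$ detecting $p$ acts injectively on stem $n$, stem $n+1$ is finite, and the odd stems (for $E[Q_0,Q_1]$) or the stems $\equiv3\bmod4$ (for $A(1)$) are zero. By Tate duality, the part of stem $n$ in negative cohomological degrees is dual to the ordinary stem $1-2p-n$ or $-5-n$ respectively, so it vanishes.

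Hence $h_0$ acts injectively on stem $n$ of $E_2$ in positive filtration, while every element of stem $n+1$ is killed by a power of $h_0$. By $h_0$-linearity and induction on the page, no non-zero differential enters stem $n$. So $h_0$ acts injectively on stem $n$ of $E_\infty$ in positive filtration. A non-zero class of positive filtration therefore has infinite order, and $\alpha=0$.
\end{proof}

\section{The Matrix}

In the next two propositions everything is localised at a fixed prime $p$. Let $s$ be the order of the image of $G_p$ in $\F_p^\times$. Thus $s=r$ if $p$ is odd and $s=1$ if $p=2$.

\begin{proposition}\label{iota}
There are $p$-local $E$-module maps $\iota_k:E\wedge Y_k\to E\wedge Y_{k-1}$ such that $(\iota_k)_K(z_k)=z_{k-1}$, and $\iota_{k,l}$ is zero in mod $p$ homology whenever $k-l\geq s$.
\end{proposition}

\begin{proof}
Since we may rescale by units, it suffices to make $(\iota_k)_K$ an isomorphism.

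First let $p=2$ and $F=bo$. Take $\iota_k$ to be the $(k-1,k)$ component of $L_2^{-1}(1\wedge\psi^3)L_2$. The module $H^*(bo;\F_2)$ is cyclic over the Steenrod algebra, so $\psi^3$ induces the identity on it and $\iota_k$ is zero in homology. By (\ref{pascal}) with $x=9$, the map $\psi^3-1$ sends $c_j$ to $c_{j-1}$ mod $2$ for all $j$. It therefore sends $b_k$ to $b_{k-1}$ modulo $2$ and terms of lower degree. So $(\iota_k)_K$ is an isomorphism.

In the remaining cases $u^{d/2}\in\pi_dE$, and multiplication by $v^{\rho/2}$ identifies $\Sigma^\rho F$ with the $(\rho-1)$-connected cover of $F$. Let $g$ be a primitive root mod $p^2$, with $g=3$ if $p=2$, and put $x=g^{\rho/2}$. The composite of $\psi^g-1:D\to D$ with $D\to F$ vanishes on the bottom cell, and $D/S^0$ is $(\rho-1)$-connected. So this composite lifts to $\nabla:D\to\Sigma^\rho F$. Up to a fixed power of $u$, its effect in K-homology is
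\[
w^{rm}\longmapsto(x^m-1)w^{r(m-1)}.
\]
The summand $K_0(D)=P_{\Z_{(p)}}\cap\Q[w^r]$ has the basis $b_{rm}$. It also has the basis $c_m(w^r)$, by the proof of Lemma \ref{bases}(ii). The leading coefficient of $c_{m-1}$ is $x^{m-1}(x^m-1)$ times that of $c_m$. Hence $b_{rm}$ is sent to a unit multiple of $b_{r(m-1)}$ plus lower terms. The corresponding component of $1\wedge\nabla$ desuspends to a map
\[
\kappa_m:E\wedge W_p(m)\longrightarrow E\wedge W_p(m-1)
\]
with $(\kappa_m)_K$ an isomorphism. Put $\iota_k=u^{d/2}\kappa_m$ if $k=rm$, and $\iota_k=u^{d/2}$ if $r\nmid k$. A composite of $s$ of these maps is divisible by $u^{p-1}$, whose mod $p$ Hurewicz image is zero.
\end{proof}

Write $\Lambda(X)=\sum_{l\leq k}X_{l,k}\iota_{k,l}$. The sum is finite on each wedge summand, and $\Lambda$ is a ring homomorphism because $\iota_{l,j}\iota_{k,l}=\iota_{k,j}$. The matrix of $\Lambda(X)_K$ in the basis $(z_k)$ is $X$.

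\begin{proposition}\label{local}
Let $R=\Z_{(p)}$ or $\Z_p$, and let $X$ be the matrix of an operation $\theta$ in the basis $(b_k)$. Then $L_p^{-1}(1\wedge\theta)L_p=\Lambda(X)$.
\end{proposition}

\begin{proof}
Both sides are determined by their components, which lie in the groups $[Y_k,E\wedge Y_l]\otimes R$. They agree in K-homology, so by Lemma \ref{detect} it suffices to compare them in mod $p$ homology.

The spectrum $F$ is a wedge of $s$ summands, namely the $\Sigma^{di}\ell$ for odd $p$ and $F$ itself for $p=2$. The cohomology of the $i$-th summand is generated over the Steenrod algebra by its bottom class, which spans $H^{di}(F;\F_p)$. So $\theta$ acts on the homology of that summand as $\theta_i$. Thus the left side acts on $H_*(E\wedge Y_k;\F_p)$ as $\theta_i$, where $0\leq i<s$ and $i\equiv k\bmod s$.

The polynomial $b_k$ involves only monomials $w^j$ with $j\equiv k\bmod s$. Hence $X_{l,k}=0$ unless $l\equiv k\bmod s$. By Proposition \ref{iota}, the right side acts on $H_*(E\wedge Y_k;\F_p)$ as $X_{k,k}=\theta_k$. Finally, $(w^k-w^i)/p$ lies in $P_R$. Applying $\theta$ and evaluating at $1$ gives $\theta_k\equiv\theta_i\bmod p$.
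\end{proof}

\begin{dummy}
\textbf{Proof of Theorem \ref{A}.}
Let $\Pi$ be a finitely generated abelian group. A family of elements of the groups $\Pi_{(p)}$, one for each prime and all with the same image in $\Pi\otimes\Q$, comes from a unique element of $\Pi$. This is clear for $\Z$ and for finite groups, and so holds in general.

Apply this to $\Pi=[Y_k,E\wedge Y_{k-1}]$. The maps of Proposition \ref{iota} agree rationally, by \S\ref{Keffect}. So they are the localisations of a single integral map $\iota_k$, and $\Lambda$ is defined over every $R$.

Now fix a regular basis $(f_k)$ of $P_\Z$. For each $p$ there is $U_p\in U_\infty\Z_{(p)}$ such that $L_p\Lambda(U_p)$ sends $z_k$ to $f_k$ for all $k$. The restrictions of these maps to $Y_k$ agree rationally, so they come from an element of $[Y_k,E\wedge F]$. Together these elements define an integral map $L$, which is an equivalence because it is one at each prime.

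Let $\theta$ be an operation over $R$. At each prime $p$ of $R$, Proposition \ref{local} gives
\[
L^{-1}(1\wedge\theta)L=\Lambda(U_p^{-1}XU_p)=\Lambda(M(\theta)).
\]
An element of an $R$-module which vanishes locally at every prime of $R$ is zero. So this identity holds over $R$, component by component. Any other regular basis of $P_R$ is obtained by replacing $L$ with $L\Lambda(U)$ for some $U\in U_\infty R$. A left inverse to $\lambda$ is the ring homomorphism sending $\alpha$ to the matrix of $\alpha_K$, which is upper triangular by \S\ref{Keffect}. \qed
\end{dummy}

\section{The Matrix Narrowed}

\begin{dummy}
We keep the notation of Theorem \ref{B} and write $(\psi f)(w)=f(yw)$. The conjugates of $M(\psi^q)$ are the matrices of $\psi$ in the regular bases of $P_R$. When a prime $p$ of $R$ is under discussion, we put $V=P_R/p$ and $V_n=P_R^n/p$. Angle brackets denote linear spans.
\end{dummy}

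\begin{proposition}\label{lower}
The matrix of $\psi$ in any regular basis has width at least $h$.
\end{proposition}

\begin{proof}
Fix a prime $p$ of $R$. Evaluation embeds $V$ in the space of locally constant functions $G_p\to\F_p$, and this map is onto by Mahler's expansion in binomial coefficients. So the kernel of $\psi-1$ on $V$ has dimension $h_p$.

We claim that $\psi-1$ is onto. A given $g\in V$ is constant on the cosets of some open subgroup $O\cong\Z_p$ of the closed subgroup generated by $y$. Each orbit of $y$ on $G_p/O^p$ is a union of cosets of $O/O^p$, so $g$ sums to zero over it. Taking partial sums along each orbit solves $(\psi-1)f=g$.

Suppose that the width in the basis $(f_k)$ is $b<\infty$. Then $\psi-1$ induces a surjection
\[
V/\langle f_k:k\geq n+b\rangle\longrightarrow V/\langle f_k:k\geq n\rangle,
\]
whose kernel has dimension $b$. For large $n$, the kernel of $\psi-1$ on $V$ injects into it. Hence $b\geq h_p$.
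\end{proof}

\begin{lemma}\label{cheb}
Suppose that $R\subset\Q$ and $h<\infty$. Then infinitely many primes are invertible in $R$. If $a,m\in R$ are coprime and $m\neq0$, then $a+mR$ contains a unit.
\end{lemma}

\begin{proof}
We may assume that $a$ and $m$ are coprime positive integers. Choose an odd prime $l>h$ not dividing $m$. The maximal abelian subfield of $\Q(\zeta_l,y^{1/l})$ is $\Q(\zeta_l)$, so the former field meets $\Q(\zeta_m)$ in $\Q$. By Chebotarev's theorem there are infinitely many primes $p\equiv a\bmod m$ which split completely in $\Q(\zeta_l,y^{1/l})$ and at which $q$ is a unit. For such $p$, the map $G_p\to\F_p^\times/(\F_p^\times)^l\cong\Z/l$ is onto and kills $y$. So $h_p\geq l>h$, and $p$ must be invertible in $R$.
\end{proof}

\begin{dummy}\label{good}
\textbf{Good bases.}
Until \S\ref{proofB} we assume that $R\subset\Q$ and $h<\infty$. Given a sequence $f_0,f_1,\ldots$, put $T_n=\langle f_{n-h},\ldots,f_{n-1}\rangle$, omitting negative indices. A basis of $V$ with $f_n\in V_{n+1}$ is \emph{good} if, for every $n$,
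\[
{\rm(G1)}\quad(\psi-y^n)f_n\in T_n,\qquad\qquad
{\rm(G2)}\quad V_n=T_n+(\psi-y^n)V_n.
\]
Condition (G1) says that the width is at most $h$. For $n\geq h$, we call the coefficient of $f_{n-h}$ in $\psi f_n$ the $n$-th \emph{outer entry}.

Borrowing a term from Hermite--Pad\'e approximation \cite{Mahler}, we call a sequence of linear functionals $\omega_0,\omega_1,\ldots$ on $V$ \emph{perfect} if its first $n$ terms restrict to a basis of $V_n^*$, for every $n$ up to the length of the sequence.
\end{dummy}

\begin{lemma}\label{dual}
Let $(\omega_j)_{j\geq0}$ be perfect, and suppose that for each $j$ we have $\omega_j\psi=\omega_{j'}$ with $j<j'\leq j+h$. Choose $0\neq f_n\in V_{n+1}$ killed by $\omega_0,\ldots,\omega_{n-1}$. Then $(f_n)$ is good. In particular, a good basis exists at every prime of $R$.
\end{lemma}

\begin{proof}
The subspace of $V_n$ killed by $\omega_0,\ldots,\omega_{a-1}$ is $\langle f_a,\ldots,f_{n-1}\rangle$. The element $(\psi-y^n)f_n$ of $V_n$ is killed by every $\omega_j$ with $j'<n$. This gives (G1).

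If (G2) fails, some non-zero $\mu=\sum_{j<n-h}\mu_j\omega_j$ satisfies $\mu\psi=y^n\mu$ on $V_n$. The map $j\mapsto j'$ is injective, as $\psi$ is invertible. Choose $j$ with $\mu_j\neq0$ and $j'$ maximal. Then $j'<n$, and $\omega_{j'}$ occurs in $\mu\psi$ but not in $\mu$. This contradicts perfection.

For the last assertion, let $\omega_j$ be evaluation at the point $a_j$ of Lemma \ref{bases}(iii).
\end{proof}

We shall bring in the primes of $R$ a few at a time. To do so we must continue a given initial segment to a good basis. Call $p$ \emph{$n$-large} if the order of $y$ mod $p$ is at least $(h+1)(n+1)$. For each $n$, all but finitely many primes are $n$-large.

\begin{proposition}\label{extend}
Let $p$ be an $n$-large prime of $R$. Let $f_0,\ldots,f_{n-1}$ be a basis of $V_n$, with $f_k\in V_{k+1}$, which satisfies (G1) in degrees below $n$ and has non-zero outer entries. Then it extends to a good basis of $V$.
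\end{proposition}

\begin{proof}
By Lemma \ref{dual} we may assume that $n\geq1$. Let $e=h_p$ and let $t$ be the order of $y$ mod $p$. Then $e\leq h<t<p$. So $p$ is odd, $e$ is prime to $p$, and the image of $G_p$ in $\F_p^\times$ has order $s=et$. Write $y=x^e$, where $x$ topologically generates $G_p$, and put $(\gamma f)(w)=f(xw)$. For $N\leq s$ the monomials $1,w,\ldots,w^{N-1}$ form a basis of $V_N$.

On $V$, the operator $\tau=\psi^t-1=\gamma^s-1$ equals the product of $\gamma-x^j$ over any $s$ consecutive values of $j$. So (\ref{pascal}) gives $\tau c_k=c_{k-s}$. We deduce a test for perfection.

\begin{itemize}
\item[$(*)$] Let $\phi_0,\ldots,\phi_{e-1}$ be functionals on $V$. List the $\phi_i\psi^a$ in consecutive blocks of length $s$, where block $m$ consists of those with $mt\leq a<(m+1)t$, in some order. Suppose that each block becomes a perfect sequence of length $s$ when the exponents $a$ are reduced mod $t$. Then the whole list is perfect.
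\end{itemize}
Indeed, for $a<t$ the functional $\phi_i\psi^{mt+a}$ differs from $\phi_i\psi^a\tau^m$ by a combination of terms from earlier blocks. The matrix of values of the $\phi_i\psi^a\tau^m$ on the $c_k$ is block triangular. By hypothesis its diagonal blocks have non-zero leading principal minors.

\medskip\noindent\emph{Case 1: $e<h$.}
Let $\phi_i$ be evaluation at $x^i$. We order the $\phi_i\psi^a$ by giving the sequence of labels $i$; successive occurrences of a label have $a=0,1,2,\ldots$. Begin with $n+1$ zeros. Next, for $i=1,\ldots,e-1$ in turn, write $n+1$ copies of the string $0,1,\ldots,e-1$ with the label $i$ doubled. At this point every label has occurred $e(n+1)\leq t$ times. Then repeat $0,1,\ldots,e-1$ for ever.

Successive occurrences of a label are at most $e+1\leq h$ places apart. Each reduced block in $(*)$ consists of evaluations at $s$ points which are distinct mod $p$, so it is perfect by Vandermonde's determinant. Lemma \ref{dual} gives a good basis $(f'_k)$. Since $j'=j+1$ for $j<n$, its proof shows that for $k>n$ the element $(\psi-y^k)f'_k$ involves only the $f'_j$ with $j\geq n$. We may take $f'_n=\prod_{j<n}(w-y^j)$. All $n+1$ coefficients of this polynomial are non-zero mod $p$, by the Gaussian binomial theorem, because $n<t$.

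Now consider the given segment. Its outer entries are non-zero, so $T_n$ generates $V_n$ under $\psi$. As $\psi$ is diagonal on monomials, no coefficient of $1,w,\ldots,w^{n-1}$ vanishes identically on $T_n$. A vector space over $\F_p$ is not a union of $n<p$ proper subspaces, so some $g\in T_n$ has all $n$ coefficients non-zero. The operator $\psi-y^n$ is invertible on $V_n$. Put
\[
f_n=w^n+(\psi-y^n)^{-1}g.
\]
This satisfies (G1), and all its $n+1$ coefficients are non-zero.

By interpolation there is $\Theta\in\F_p[z]$, non-zero at every power of $x$, with $\Theta(\gamma)f'_n=f_n$. The operator $\Theta(\gamma)$ commutes with $\psi$ and is an automorphism of each $V_k$. Put $f_k=\Theta(\gamma)f'_k$ for $k>n$. Then (G1) holds for all $k$. For $k<t$, (G2) holds because $\psi-y^k$ is invertible on $V_k$. For $k\geq t$ it is inherited from $(f'_k)$, since $k-h\geq n$.

\medskip\noindent\emph{Case 2: $e=h$.}
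For $i<h$, define $\phi_i$ on $V_n$ to be the coefficient of $f_i$, or zero if $i\geq n$. Put $\omega_{ah+i}=\phi_i\psi^a$. The hypotheses give $\omega_j(f_k)=0$ for $j<k<n$, and $\omega_k(f_k)\neq0$ for $k<n$. By $(*)$ and Lemma \ref{dual}, it suffices to extend the $\phi_i$ to $V$ in such a way that
\[
\Delta_N=\det\big(\omega_k(w^j)\big)_{j,k<N}\neq0\qquad(1\leq N\leq s).
\]
This already holds for $N\leq n$.

Put $\xi_j=(\phi_i(w^j))_i\in\F_p^h$. These vectors are given and non-zero for $j<n$, and we are free to choose them for $n\leq j<s$. Each $\Delta_N$ has degree at most one in each free coordinate, so $\prod_N\Delta_N$ has degree at most $s<p$ in each. A non-zero polynomial with this property takes a non-zero value over $\F_p$. It is therefore enough to fix $N$ with $n<N\leq s$ and to find one choice for which $\Delta_N\neq0$.

Order the monomials $z^a{\bf e}_i$ of $\F_p[z]^h$ by the value of $ah+i$, and let $\mathcal Q$ be the span of the first $N$ of them. Then $\Delta_N\neq0$ if and only if the equations
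\begin{equation}\label{interp}
\xi_j\cdot Q(y^j)=0\qquad(0\leq j<N)
\end{equation}
have no non-zero solution $Q\in\mathcal Q$.

Call $j<N$ \emph{special} if its least non-negative residue mod $t$ is less than $n$. Each residue occurs at most $h$ times. So we can choose the $\xi_j$ for special $j\geq n$ in such a way that special vectors with the same residue are linearly independent. The special equations (\ref{interp}) are then independent on $\mathcal Q$. If $N\leq t$, this follows from $\Delta_n\neq0$. If $N>t$, it follows from Lagrange interpolation, since $\mathcal Q$ then contains all vectors of degree less than $n$.

Let $\mathcal M\subset\F_p[z]^h$ be the submodule defined by the special equations. It contains $\pi\F_p[z]^h$, where $\pi=\prod_{j<n}(z-y^j)$. For each $i$ choose $\beta_i\in\mathcal M$ with leading monomial $z^{m_i}{\bf e}_i$ and $m_i$ minimal. Reduction of leading terms shows that the $z^a\beta_i$ form an $\F_p$-basis of $\mathcal M$. Those lying in $\mathcal Q$, say the ones with $a<N_i$, form a basis of $\mathcal M\cap\mathcal Q$. Hence $\sum N_i$ is the number of non-special $j<N$.

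We claim that $N_i\leq t-n$. This is clear if $N\leq h(t-n)$. Otherwise $N>(h-1)t+n$, because $t\geq(h+1)n$. Then every special residue occurs $h$ times, so $\mathcal M=\pi\F_p[z]^h$ and $m_i=n$. The claim follows, since $N\leq ht$.

Cut the increasing list of non-special $j$ into consecutive runs of lengths $N_0,\ldots,N_{h-1}$. By the claim, the values $y^j$ within a run are distinct. For non-special $j$ we have $\pi(y^j)\neq0$, so the vectors $\beta_i(y^j)$ form a basis of $\F_p^h$. For $j$ in run $i$, choose $\xi_j$ to be the $i$-th vector of the dual basis. A solution of (\ref{interp}) in $\mathcal Q$ now has the form $\sum Q_i\beta_i$, where $\deg Q_i<N_i$ and $Q_i$ has $N_i$ distinct roots. It is therefore zero.
\end{proof}

\begin{dummy}\label{proofB}
\textbf{Proof of Theorem \ref{B}.}
Part (iii) follows from Lemma \ref{cheb}. Part (ii) follows from Proposition \ref{lower}, Lemma \ref{bases}(ii), equation (\ref{pascal}) and Theorem \ref{A}. For (i), it remains to construct a regular basis of width at most $h$ when $h<\infty$. If $R=\Z_p$, the basis of Lemma \ref{bases}(iii) will do, since $\psi f_n$ vanishes at $a_j$ for $j<n-h$.

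Let $R\subset\Q$. We construct by induction on $n$ a basis $f_0,\ldots,f_{n-1}$ of $P_R^n$, with $\deg f_k=k$ and satisfying (G1) over $R$, together with a finite set $\Sigma$ of primes of $R$. We require that:
\begin{itemize}
\item for $p\in\Sigma$, the reductions of $f_0,\ldots,f_{n-1}$ begin a chosen good basis $(f_k^{(p)})$ of $P_R/p$;
\item every other prime of $R$ is $n$-large and divides none of the outer entries so far constructed.
\end{itemize}
For $n=0$, let $\Sigma$ consist of the primes which are not $0$-large, and use Lemma \ref{dual}.

For the inductive step, first use Proposition \ref{extend} to add to $\Sigma$ all primes of $R$ which are not $(n+1)$-large. Let $N$ be the product of the primes in $\Sigma$. We have
\[
P_R^n=T_n+(\psi-y^n)P_R^n,
\]
as may be checked modulo each prime of $R$. For $p\in\Sigma$ this is (G2), and for the other primes $\psi-y^n$ is invertible on $V_n$.

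Choose $f\in P_R^{n+1}$ generating $P_R^{n+1}/P_R^n$. Rescale each $f_n^{(p)}$ to agree with $f$ modulo $V_n$. By the Chinese remainder theorem, we may then alter $f$ by an element of $P_R^n$ so that it reduces to $f_n^{(p)}$ for all $p\in\Sigma$. It follows that
\[
(\psi-y^n)f\in T_n+NP_R^n=T_n+(\psi-y^n)NP_R^n.
\]
So after altering $f$ by an element of $NP_R^n$, we have $(\psi-y^n)f\in T_n$.

If $n<h$, put $f_n=f$. Otherwise let $a$ be the coefficient of $f_{n-h}$ in $(\psi-y^n)f$, and let $m=N\prod_{j<n}(y^j-y^n)$. Every prime of $R$ dividing $m$ lies in $\Sigma$. By Cramer's rule, $mf_{n-h}\in(\psi-y^n)NP_R^n$. So a further alteration of $f$ by an element of $NP_R^n$ changes $a$ by any desired multiple of $m$, while preserving (G1). Let $c$ be a greatest common divisor of $a$ and $m$. By Lemma \ref{cheb}, applied to $a/c$ and $m/c$, we can make $a$ a unit multiple of $c$. No prime of $R$ outside $\Sigma$ then divides $a$. Putting $f_n=f$ completes the induction. \qed
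\end{dummy}

\section{Applications}

\begin{theorem}\label{formula}
Suppose that $h=1$ in Theorem \ref{B}, and choose $L$ for the basis $(c_k)$ formed with $x=y$. For every operation $\theta$, the matrix of $1\wedge\theta$ is given by
\[
M(\theta)_{l,k}=\sum_{j=l}^k\theta_j\prod_{l\leq i\leq k,\ i\neq j}(y^j-y^i)^{-1}.
\]
For $a\in R^\times$, and for $\varphi_n=(\psi^q-1)(\psi^q-y)\cdots(\psi^q-y^{n-1})$, we have
\[
M(\psi^a)_{l,l+j}=a^{dl/2}y^{-lj}c_j(a^{d/2}),\qquad
M(\varphi_n)_{l,l+j}=\gauss nj_y\prod_{i=0}^{n-j-1}(y^l-y^i),
\]
the last expression being zero for $j>n$.
\end{theorem}

\begin{proof}
On polynomials of degree at most $k$ we have $\theta=\Theta(\psi)$, where $\Theta$ is the polynomial of degree at most $k$ with $\Theta(y^j)=\theta_j$ for $0\leq j\leq k$. Expand $\Theta$ by Newton's formula at the nodes $y^k,y^{k-1},\ldots,1$. By (\ref{pascal}), $\prod_{l<j\leq k}(\psi-y^j)c_k=c_l$. So $M(\theta)_{l,k}$ is the divided difference of $\Theta$ at $y^l,\ldots,y^k$, which is the stated sum.

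The formula for $\psi^a$ amounts to the polynomial identity
\[
c_k(bw)=\sum_lb^ly^{-l(k-l)}c_{k-l}(b)c_l(w).
\]
When $b$ and $w$ are powers of $y$ this is the Gaussian Vandermonde identity, so it holds in general. The formula for $\varphi_n$ follows by induction from $M(\varphi_{n+1})=M(\varphi_n)(B(y)-y^n)$ and Pascal's rule.
\end{proof}

The operations $\varphi_n$ go back to Milgram \cite{Mg}. Their matrices were studied in the complete, complex setting in \cite[\S5]{BS} and \cite[\S5]{SW}.

\begin{theorem}\label{aut}
Let $R=\Z_{(2)}$ or $\Z_2$. For each of the three pairs $(E,F)$, the map $\lambda$ identifies $U_\infty R$ with the group of $E$-module automorphisms of $(E\wedge F)_R$ which act trivially on mod $2$ homology.
\end{theorem}

\begin{proof}
The $\iota_k$ vanish in mod $2$ homology and the units of $R$ are odd, so $\lambda(U_\infty R)$ lies in this group. Conversely, let $\alpha$ lie in the group and let $X\in U_\infty R$ be the matrix of $\alpha_K$. Then $\alpha=\lambda(X)$ by Lemma \ref{detect}.
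\end{proof}

For $(bu,bo)$ and $R=\Z_2$ this is Snaith's theorem \cite{SnTri}, with Brown--Gitler summands as specified in \cite[\S2]{SW}. Theorem \ref{B}(ii) then gives the main theorem of \cite{BS}.

\begin{theorem}\label{central}
If $q\in R^\times$ has infinite order, then $\theta\mapsto M(\theta)$ is an isomorphism from the ring of operations onto the centraliser of $M(\psi^q)$ in $\tilde U_\infty R$.
\end{theorem}

\begin{proof}
Take $E=F$. Let $\eta:F_R\to(F\wedge F)_R$ be the inclusion of the right factor and let $\mu$ be the product. Since $\theta=\mu\,\lambda(M(\theta))\,\eta$, the map is injective. Its image consists of matrices which are diagonal on the monomials $w^k$, so it centralises $M(\psi^q)$.

Conversely, if $X$ commutes with $M(\psi^q)$, then $X$ is diagonal on monomials, because the $y^k$ are distinct. The operation $\theta=\mu\,\lambda(X)\,\eta$ then has $\theta_k=X_{k,k}$, and so $M(\theta)=X$.
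\end{proof}

Theorem \ref{central} is the matrix form of the known duality between operations and $K_0(F)$; see \cite{ccw2}.

\begin{remark}
The lower bound in Theorem \ref{B} does not depend on our choice of splitting. By \S\ref{Keffect}, every $E$-module equivalence $\bigvee_k(E\wedge Y_k)_R\to(E\wedge F)_R$ yields a regular basis of $P_R$. So in every such splitting, and for every integer $b<h$, the map $1\wedge\psi^q$ has a non-zero component which lowers $k$ by more than $b$.
\end{remark}

\end{document}
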